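\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=purple}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[A short proof of the smoothness of stabilisers]{A short proof of the smoothness of stabilisers in large characteristic}
\author{Claude}
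\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely presented affine group scheme over a commutative ring, acting on a separated scheme $X$ of finite type. Martin, Stewart and Topley showed that over all fields of sufficiently large characteristic, every closed subscheme of $X$ has a smooth centraliser, and they obtained a companion result for normalisers. Their proof uses Gr\"obner bases and model theory. We derive both results from the chain rule and Hilbert's basis theorem.

An additional counting argument makes the bounds explicit: a group scheme cut out of affine $n$-space by equations of degree at most $d$ is smooth in every characteristic $p>d^n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$ with identity. As in \cite{MST}, finitely presented affine $R$-group schemes are called \emph{algebraic $R$-groups}, and fields equipped with an $R$-algebra structure are called \emph{$R$-fields}. We give a short proof of the two main results of Martin, Stewart and Topley \cite[Thms.~1.1, 1.2]{MST}.

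\begin{Theorem}\label{thm:cent}
Suppose that an algebraic $R$-group $G$ acts on a separated $R$-scheme $X$ of finite type. There is an integer $p_0$ such that $C_{G_k}(Y)$ is smooth for all $R$-fields $k$ of characteristic at least $p_0$ and all closed subschemes $Y\subseteq X_k$.
\end{Theorem}

\begin{Theorem}\label{thm:norm}
Suppose that an algebraic $R$-group $G$ acts on an $R$-scheme $X$ of finite type, and that $Y\subseteq X$ is a finitely presented closed subscheme. There is an integer $p_1$ such that $N_{G_k}(Y_k)$ is smooth for all $R$-fields $k$ of characteristic at least $p_1$.
\end{Theorem}

Finite presentation of $Y$ in Theorem~\ref{thm:norm} is automatic if $R$ is Noetherian. The preprint version of \cite{MST} omits this hypothesis from the statement but uses it in \S4.2, and the journal version includes it. Without it the theorem is false: see Remark~\ref{rem:fp}.

For a reductive group acting on itself or on its Lie algebra, much finer results came earlier. Building on Richardson's work \cite{Ric}, Bate, Martin, R\"ohrle and Tange \cite{BMRT} proved that centralisers of subgroups and subalgebras are smooth in very good characteristic. Herpel \cite{Her} found the exact condition under which all subgroup schemes have smooth centralisers, and Herpel and Stewart \cite{HS} treated normalisers of subalgebras. For general actions the only earlier proof we know is the one in \cite{MST}. We also recover its application to modules \cite[Cor.~1.3]{MST}.

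\begin{Corollary}\label{cor:module}
Suppose that $V$ is a module for an algebraic $R$-group $G$, finitely generated and projective over $R$. There is an integer $p_V$ such that $C_{G_k}(W)$ and $N_{G_k}(W)$ are smooth for all $R$-fields $k$ of characteristic at least $p_V$ and all subspaces $W\subseteq V_k$.
\end{Corollary}

We now describe the proof and where its ingredients come from. We keep the division into two steps made in \cite{MST}: stabilisers have equations of bounded degree, and groups with equations of bounded degree are smooth in large characteristic. The first step is a matter of inspecting the usual proof that stabilisers are closed. The difficulty lies in the second. In \cite[\S3]{MST} it is met by writing first-order formulas for Buchberger's criterion, ideal membership, dimension and the Hopf algebra axioms, and then invoking Dub\'e's degree bound for Gr\"obner bases, Cartier's theorem and the Lefschetz principle.

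We use none of these results. Instead we work at the identity, solve as many of the equations as the implicit function theorem allows, and substitute into the others. This leaves some power series, and the group is smooth if they are all zero. Two observations finish the argument.
\begin{enumerate}
\item In characteristic $p$, every monomial in these series has an exponent of size at least $p$.
\item If one of the series is non-zero, then it contains a monomial whose exponents are bounded independently of the field and of the group.
\end{enumerate}
The first is the calculation with invariant derivations from the classical proof of Cartier's theorem, as in \cite[\S11]{Mum}. The second holds because the coefficients of a universal series generate a finitely generated ideal. This device goes back to Bautin's work on limit cycles \cite{Bau}; see also \cite[\S4]{BY}. Our contribution is to notice that these two observations suffice. Since the second makes no reference to a group law, we never have to parametrise group structures or bound their degrees.

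Section~\ref{S:prelim} fixes notation. The two observations are proved in Section~\ref{S:smooth}, and the results above are deduced in Section~\ref{S:stab}. Section~\ref{S:bound}, on which nothing else depends, supplies an explicit bound for the characteristic.

\section{Preliminaries}\label{S:prelim}

All rings are commutative, $k$ denotes an arbitrary field, and $n$ and $d$ are positive integers. We abbreviate $x_1,\dots,x_n$ to $x$, and use the multi-index notation $t^\nu=\prod_i t_i^{\nu_i}$ and $\nu!=\prod_i\nu_i!$.

\subsection{Schemes, group schemes and stabilisers}\label{ss:groups}

A closed subscheme is \emph{finitely presented} if its ideal sheaf is locally finitely generated. Its ideal on any affine open is then finitely generated, and its preimage under any morphism is again finitely presented. A closed subscheme of $\A^n_k$ has \emph{complexity at most $d$} if its ideal has a generating set consisting of polynomials of degree at most $d$.

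Let $H=\Spec A$ be an algebraic $k$-group, with comultiplication $\Delta$ and counit $\epsilon$. Put $\m=\Ker\epsilon$ and let $\widehat A$ be the $\m$-adic completion of $A$. We need two standard facts.
\begin{itemize}
\item[(a)] The group $H$ is smooth if and only if $\dim H=\dim\Lie(H)$ \cite[I.7.17]{Jan}. In particular, $H$ is smooth if $\widehat A$ is a power series ring over $k$.
\item[(b)] If a linear form $\delta\colon A\to k$ kills $1$ and $\m^2$, then $D=(\id\otimes\,\delta)\circ\Delta$ is a $k$-derivation of $A$ with $\epsilon\circ D=\delta$. This follows from the identity $\delta(ab)=\delta(a)\epsilon(b)+\epsilon(a)\delta(b)$, the multiplicativity of $\Delta$ and the counit axiom.
\end{itemize}

If $H$ acts on a $k$-scheme with a closed subscheme $Y$, then the centraliser and normaliser of $Y$ are the subgroup functors given on $k$-algebras $Q$ by
\begin{align*}
C_H(Y)(Q)&=\{g\in H(Q)\mid gy=y\text{ for all }y\},\\
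N_H(Y)(Q)&=\{g\in H(Q)\mid gy,\ g^{-1}y\in Y(Q')\text{ for all }y\},
\end{align*}
where $y$ runs over $Y(Q')$ and $Q'$ runs over all $Q$-algebras \cite[I.2.6]{Jan}. The condition on $g^{-1}$ may be omitted; see Remark~\ref{rem:onesided}.

\subsection{Formal coordinates}\label{ss:coords}

Let $\Lambda$ be a ring. We call polynomials $y_1,\dots,y_n\in\Lambda[x]$ \emph{formal coordinates} if their constant terms are zero and the $n\times n$ matrix of their linear coefficients is invertible over $\Lambda$. Solving degree by degree shows that each $f\in\Lambda[[x]]$ then has a unique expansion as a power series in $y_1,\dots,y_n$, so that $\Lambda[[x]]=\Lambda[[y_1,\dots,y_n]]$. For $0\leq c\leq n$, write
\[
\pi_c(f)\in\Lambda[[y_{c+1},\dots,y_n]]
\]
for the result of putting $y_1=\dots=y_c=0$ in this expansion. By uniqueness, forming $\pi_c(f)$ commutes with applying a ring homomorphism $\Lambda\to\Lambda'$ to all coefficients.

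\section{Smoothness and power series}\label{S:smooth}

\subsection{Relations at the identity}

We begin with the classical calculation, in the notation of Section~\ref{ss:groups}.

\begin{Lemma}\label{lem:chain}
Let $H=\Spec A$ be an algebraic $k$-group, and let $z_1,\dots,z_r\in\m$ be linearly independent modulo $\m^2$. If $F=\sum_\nu a_\nu t^\nu\in k[[t_1,\dots,t_r]]$ satisfies $F(z)=0$ in $\widehat A$, then $\nu!\,a_\nu=0$ for all $\nu$.
\end{Lemma}

\begin{proof}
By (b) there are derivations $D_1,\dots,D_r$ of $A$ such that $(\epsilon(D_iz_j))_{i,j}$ is the identity matrix. Thus $(D_iz_j)_{i,j}$ is invertible over the local ring $\widehat A$. Each $D_i$ maps $\m^{l+1}$ into $\m^l$ for all $l$, so it extends continuously to $\widehat A$, and the chain rule gives
\[
0=D_i\bigl(F(z)\bigr)=\sum_{j=1}^r (D_iz_j)\,\frac{\partial F}{\partial t_j}(z)\qquad(1\leq i\leq r).
\]
Hence every $\partial F/\partial t_j$ vanishes at $z$. Repeating the argument, so does every iterated derivative $\partial^\nu F$. Reducing modulo the maximal ideal of $\widehat A$, we find that the constant term $\nu!\,a_\nu$ of $\partial^\nu F$ is zero.
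\end{proof}

\subsection{A uniform test for vanishing}

\begin{Lemma}\label{lem:hilbert}
There is an integer $N=N(n,d)\geq 1$ with the following property. Let $k$ be any field, let $y_1,\dots,y_n,f\in k[x]$ have degree at most $d$, with the $y_i$ formal coordinates, and let $0\leq c\leq n$. If $\pi_c(f)\neq0$, then some monomial occurring in $\pi_c(f)$ has all its exponents at most $N$.
\end{Lemma}

\begin{proof}
Let $\tilde y_1,\dots,\tilde y_n,\tilde f$ be the general polynomials of degree at most $d$ in $x$, the $\tilde y_i$ having no constant term; their coefficients are independent indeterminates. Adjoin these indeterminates to $\Z$ and invert the determinant of the linear coefficients of the $\tilde y_i$. The resulting ring $\Lambda$ is Noetherian by Hilbert's basis theorem, and the $\tilde y_i$ are formal coordinates over it. For each $c$, the ideal of $\Lambda$ generated by the coefficients of $\pi_c(\tilde f)$ is generated by finitely many of them. Choose $N$ to bound the exponents in the corresponding monomials, for all $c=0,\dots,n$.

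Given $k$, the $y_i$ and $f$, specialising the indeterminates defines a homomorphism $\Lambda\to k$ which carries $\pi_c(\tilde f)$ to $\pi_c(f)$. If no monomial with all exponents at most $N$ occurs in $\pi_c(f)$, then this homomorphism kills the chosen generators. It therefore kills every coefficient of $\pi_c(\tilde f)$, and $\pi_c(f)=0$.
\end{proof}

\subsection{Groups of bounded complexity}

The next result implies the main theorem of \cite[\S3.3]{MST}, in which the degrees of the Hopf algebra maps are also required to be bounded.

\begin{Theorem}\label{thm:bounded}
Let $k$ be a field of characteristic $p>N(n,d)$. Let $H$ be an algebraic $k$-group whose underlying scheme is a closed subscheme of $\A^n_k$ of complexity at most $d$. Then $H$ is smooth.
\end{Theorem}

\begin{proof}
Write $A=k[H]=k[x]/(\mathcal F)$, where $\mathcal F$ is a set of polynomials of degree at most $d$. Translations of $\A^n_k$ preserve degrees, so we may assume that the identity of $H$ is the origin. The members of $\mathcal F$ then have no constant term, and $\m/\m^2$ is the space of linear forms modulo the span $L$ of their linear parts.

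Choose $y_1,\dots,y_c\in\mathcal F$ whose linear parts are a basis of $L$, and extend this basis by linear forms $y_{c+1},\dots,y_n$ to a basis of all linear forms. Then $y_1,\dots,y_n$ are formal coordinates of degree at most $d$, the images of $y_{c+1},\dots,y_n$ are a basis of $\m/\m^2$, and
\[
\widehat A=k[[y_1,\dots,y_n]]/(\mathcal F)=k[[y_{c+1},\dots,y_n]]\big/\bigl(\pi_c(f)\mid f\in\mathcal F\bigr).
\]
Let $f\in\mathcal F$. By Lemma~\ref{lem:chain}, every monomial $y^\nu$ occurring in $\pi_c(f)$ has $\nu!=0$ in $k$, so one of its exponents is at least $p>N(n,d)$. By Lemma~\ref{lem:hilbert}, $\pi_c(f)=0$. Hence $\widehat A=k[[y_{c+1},\dots,y_n]]$, and $H$ is smooth by (a).
\end{proof}

\section{Centralisers and normalisers}\label{S:stab}

Let $G$ be an algebraic $R$-group, embedded in $\A^n_R$ as the closed subscheme defined by finitely many equations. Products are taken over $R$.

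\subsection{Equations for stabilisers}

One lemma covers both kinds of stabiliser. It is the standard argument of \cite[I.1.15]{Jan}, with degrees recorded as in \cite[\S4]{MST}.

\begin{Lemma}\label{lem:equations}
Let $T$ be a quasi-compact $R$-scheme and $Z\subseteq G\times T$ a finitely presented closed subscheme. There is an integer $d$ such that, for every $R$-field $k$ and every closed subscheme $Y\subseteq T_k$, the functor on $k$-algebras
\[
H_Y(Q)=\{g\in G(Q)\mid (g,y)\in Z(Q')\text{ for all $Q$-algebras $Q'$ and all $y\in Y(Q')$}\}
\]
is a closed subscheme of $\A^n_k$ of complexity at most $d$.
\end{Lemma}

\begin{proof}
Cover $T$ by finitely many affine opens $T_i=\Spec B_i$. Inside $G\times T_i$, the scheme $Z$ is cut out by finitely many polynomials $f_{ij}\in B_i[x]$. Let $d\geq1$ bound the degrees in $x$ of all the $f_{ij}$ and of the equations of $G$.

Now take $k$ and $Y$. Write $Y\cap(T_i)_k=\Spec C_i$, and choose a $k$-basis $(e_{i\lambda})_\lambda$ of $C_i$. The image of $f_{ij}$ in $C_i[x]$ is a finite sum $\sum_\lambda f_{ij\lambda}\,e_{i\lambda}$, where each $f_{ij\lambda}\in k[x]$ has degree at most $d$.

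A point $g\in G(Q)$ lies in $H_Y(Q)$ precisely when the morphism $Y_Q\to G\times T$, $y\mapsto(g,y)$, factors through $Z$. This can be tested on the open cover of $Y_Q$ by the schemes $\Spec(Q\otimes_kC_i)$, where it says that
\[
\sum_\lambda f_{ij\lambda}(g)\otimes e_{i\lambda}=0\quad\text{in }Q\otimes_kC_i\qquad\text{for all }i,j.
\]
The $1\otimes e_{i\lambda}$ form a $Q$-basis of $Q\otimes_kC_i$. So $H_Y$ is defined by the $f_{ij\lambda}$ together with the equations of $G_k$.
\end{proof}

\subsection{Proofs of the main results and an example}

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
The diagonal of $X\times X$ is closed because $X$ is separated. It is finitely presented: if $U\subseteq X$ is an affine open whose coordinate ring is generated by $b_1,\dots,b_s$, then its ideal on $U\times U$ is generated by the $b_l\otimes1-1\otimes b_l$. Apply Lemma~\ref{lem:equations} with $T=X$ and with $Z$ the preimage of the diagonal under $(g,y)\mapsto(gy,y)$. Then $H_Y=C_{G_k}(Y)$ has complexity at most $d$, where $d$ is independent of $k$ and $Y$. By Theorem~\ref{thm:bounded} we may take $p_0=N(n,d)+1$.
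\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $Z\subseteq G\times Y$ be the intersection of the preimages of $Y\subseteq X$ under $(g,y)\mapsto gy$ and $(g,y)\mapsto g^{-1}y$. It is closed and finitely presented because $Y$ is. Apply Lemma~\ref{lem:equations} with $T=Y$. Then $H_{Y_k}=N_{G_k}(Y_k)$ has complexity at most $d$, where $d$ is independent of $k$. By Theorem~\ref{thm:bounded} we may take $p_1=N(n,d)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:module}]
For centralisers, apply Theorem~\ref{thm:cent} to $X=\Spec\Sym(V^*)$. For normalisers, let $\xi_1,\dots,\xi_m$ generate $V^*$, let $R'$ be the polynomial ring $R[t_{ij}\mid 1\leq i,j\leq m]$, and let $Y\subseteq X_{R'}$ be defined by the $m$ equations $\sum_j t_{ij}\xi_j=0$. Every subspace of $V_k$ equals $Y_k$ for some extension of $R\to k$ to $R'$. Now apply Theorem~\ref{thm:norm} over $R'$.
\end{proof}

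\begin{Remark}\label{rem:onesided}
The normaliser is also described in \cite[\S4.3]{MST} by the single condition $gy\in Y(Q')$. This gives the same functor. Indeed, by Lemma~\ref{lem:equations} over $k$, that condition defines a closed submonoid $M$ of $G_k$. The automorphism $\phi(g,h)=(g,gh)$ of $G_k\times_k G_k$ maps $M\times_kM$ into itself. The descending chain of closed subschemes $\phi^i(M\times_kM)$ stabilises, so $\phi(M\times_kM)=M\times_kM$. Since $\phi^{-1}(g,1)=(g,g^{-1})$, the monoid $M$ is closed under inversion.
\end{Remark}

\begin{Remark}\label{rem:fp}
Theorem~\ref{thm:norm} fails for arbitrary closed $Y$. Let $R=\Z[t_2,t_3,t_5,\dots]$, with one variable for each prime. Let $G=\Ga$ act on $X=\Spec R[u]$ by translation, and define $Y$ by the equations $t_\ell u^\ell=0$ for all primes $\ell$. Given a prime $p$, make $k=\mathbb F_p$ an $R$-field by sending $t_p$ to $1$ and the other variables to $0$. Then $Y_k$ is the subgroup scheme $\alpha_p=\Spec k[u]/(u^p)$ of $\Ga$, so $N_{G_k}(Y_k)=\alpha_p$ is not smooth.
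\end{Remark}

\section{Complement: an explicit bound on the characteristic}\label{S:bound}

Hilbert's basis theorem gives no formula for $N(n,d)$, so we add a second proof of Lemma~\ref{lem:hilbert} which does. It obtains a B\'ezout-type inequality by counting leading monomials, a technique familiar from the theory of Newton--Okounkov bodies \cite{KK}.

\begin{Proposition}\label{prop:bound}
Lemma~\ref{lem:hilbert} holds with $N(n,d)=d^n$. Hence Theorem~\ref{thm:bounded} holds for all $p>d^n$, and $p_0$ and $p_1$ may be taken to be $d^n+1$, with $d$ as in the respective applications of Lemma~\ref{lem:equations}.
\end{Proposition}

\begin{proof}
Order the monomials in $y_1,\dots,y_n$ lexicographically: $y^\nu<y^\mu$ if $\nu_j<\mu_j$ at the first index $j$ where $\nu$ and $\mu$ differ. This is a well-ordering compatible with multiplication. So every non-zero power series has a least monomial, and the least monomial of a product is the product of the least monomials of the factors.

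Suppose that $\pi_c(f)\neq0$, and let $y^\nu$ be the least monomial of $f$. The monomials not involving $y_1,\dots,y_c$ precede all others, so $y^\nu$ occurs in $\pi_c(f)$. Fix any $i$ with $a:=\nu_i>0$; it suffices to show that $a\leq d^n$. For $s\in\N$ consider the polynomials
\[
y_i^{\,b}\,f^{\beta_i}\prod_{j\neq i}y_j^{\beta_j}
\qquad\bigl(0\leq b<a,\quad \beta\in\Z_{\geq0}^n,\quad \beta_1+\dots+\beta_n\leq s\bigr).
\]
In the least monomial of such a polynomial, $y_i$ has exponent $b+a\beta_i$, and $y_j$ has exponent $\beta_j+\nu_j\beta_i$ for $j\neq i$. The first exponent determines $b$ and $\beta_i$, and the others then determine the remaining $\beta_j$. The polynomials thus have distinct least monomials, so they are linearly independent. Each has degree at most $d(s+a)$ in $x$, whence
\[
a\binom{s+n}{n}\leq\binom{d(s+a)+n}{n}.
\]
Dividing by $s^n/n!$ and letting $s\to\infty$ gives $a\leq d^n$.
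\end{proof}

\begin{Remark}
The exponent $n$ cannot be lowered. Let $m\geq3$, use Bertrand's postulate to choose a prime $p$ with $m^n/2\leq p<m^n$, and write $p=\sum_{i=1}^na_im^{i-1}$ with $0\leq a_i<m$. Over $\mathbb F_p$, the equations
\[
x_{i+1}=x_i^m\quad(1\leq i<n),\qquad x_1^{a_1}\cdots x_n^{a_n}=0
\]
define a copy of the non-smooth group $\alpha_p$. It has complexity at most $d=nm$, while $p\geq d^n/(2n^n)$.
\end{Remark}

\end{document}
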